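\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Fil}{\mathsf{Fil}}
\DeclareMathOperator{\Ind}{\mathbf{Ind}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cD}{\mathcal D}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\id}{\mathrm{id}}
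\newcommand{\bModr}{{\operatorname{\mathbf{Mod--}}}}
\newcommand{\bmodr}{{\operatorname{\mathbf{mod--}}}}
\newcommand{\modr}{{\operatorname{\mathsf{mod--}}}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title[Coderived categories of locally coherent exact DG-categories]
{Coderived categories of \\ locally coherent exact DG-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We define locally coherent exact DG-categories and prove that their
Becker coderived categories are compactly generated.
 Up to direct summands, the compact objects form the absolute derived
category of finitely presentable objects.
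 This solves a problem posed by Positselski, and applies to
CDG-modules over an arbitrary CDG-ring.
 For complexes over a locally finitely presentable additive category,
we show that local coherence of the exact structure is also necessary
for the finitely presentable objects to be compact.
 As applications, we present the conventional coderived category of
any CDG-ring as an explicit quotient of a compactly generated category,
and attach a compactly generated homotopy category of CDG-modules to
every definable class of graded modules compatible with
the differential.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 The coderived category is the large triangulated category in which
finitely presentable modules are supposed to be compact.
 Krause~\cite{Kra} proved that, over a Noetherian ring, the homotopy
category of injective modules is compactly generated by the bounded
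derived category of finitely generated modules.
 \v S\v tov\'\i\v cek~\cite{Sto} extended this to coherent rings.
 For curved DG-modules, and more generally for locally coherent
abelian DG-categories, the corresponding results are
\cite[Theorem~9.39]{Pedg} and~\cite[Theorem~8.19]{PS5}.
 These theorems stop at coherence for a good reason: over
a noncoherent ring, some finitely presentable module is not compact.

 Positselski~\cite{Plce} proposed to get around this by changing
the exact structure.
 In a \emph{locally coherent exact category}, only the directed
colimits of admissible short exact sequences of finitely presentable
objects are admissible, and the category of modules over any ring has
a maximal exact structure of this kind.
 The problem motivating that paper is stated at the end of its
introduction.
 It asks for a notion of a locally coherent exact DG-category which
covers CDG-modules over an arbitrary CDG-ring, and for which
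the theorems on compact generators remain valid.
 The aim of the present paper is to solve this problem.

 We call an exact DG-category $\bA$ locally coherent if its exact
category of closed morphisms of degree zero is locally coherent.
 Such DG-categories are exactly the DG-categories of ind-objects of
small exact DG-categories~$\bE$
(Proposition~\ref{bijection-prop}).
 Our main result, Theorem~\ref{main-theorem}, says that \emph{the Becker
coderived category\/ $\sD^\bco(\bA)$ is compactly generated, and that its
subcategory of compact objects is the idempotent completion of
the absolute derived category\/ $\sD^\abs(\bE)$}.
 No existence of kernels, cokernels, products, or projective objects in
$\bA$ is assumed.
 The proof rests on a description of the Becker-coacyclic objects as
the directed colimits of absolutely acyclic objects of~$\bE$
(Theorem~\ref{coacyclic-theorem}).

 There is a second kind of coderived category, the category
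$\sD^\co(\bA)$ of Positselski~\cite{Pkoszul,Pedg}.
 We show that the objects of $\bE$ are compact there too, and that
the localizing subcategory they generate is a copy of $\sD^\bco(\bA)$
formed by the graded-fp-projective objects
(Theorem~\ref{positselski-theorem}).
 Under the assumption of finite fp-projective dimension, the two
coderived categories therefore coincide.

 Two further results show that the hypotheses are the right ones.
 Consider a locally finitely presentable additive category with
an exact structure in which directed colimits are exact.
 Then the finitely presentable objects are compact in the coderived
category \emph{if and only if} the exact structure is locally coherent
(Theorem~\ref{characterization-theorem}).
 On the other hand, local coherence of the underlying graded objects
alone does not make the finitely presentable objects generate
(Example~\ref{flat-counterexample}).

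 The last two sections deal with an arbitrary CDG-ring~$B$.
 The maximal locally coherent exact structure yields a compactly
generated triangulated category, and the conventional coderived
category of $B$ is its quotient by an explicit set of objects
(Theorem~\ref{cdg-theorem}).
 The minimal one yields a compactly generated homotopy category for every
definable class of graded modules compatible with the differential
(Theorem~\ref{definable-theorem}).
 For coherent $B$, this includes compact generation of both
the coderived and the contraderived category.

 Let us indicate what comes from earlier work.
 The general strategy, based on cotorsion pairs, closure of
the coacyclic objects under directed colimits, and factorization
through absolutely acyclic objects, is that of~\cite{Bec,Sto,PS5}.
 The exact-categorical tools are those of~\cite{Plce}
and~\cite{Sto-ICRA}.
 For ordinary complexes in a category with products, compact generation
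can also be extracted from~\cite{Sto} by passing to a locally coherent
abelian category of functors as in~\cite{Sch}.
 Slaftsos~\cite{Sla} proved compact generation for a different family
of homotopy categories, arising from finitely presented Gorenstein
projective objects in exact categories with enough projectives.
 Two questions are not settled here.
 We do not determine when the conventional coderived category of
a noncoherent CDG-ring is compactly generated, and we do not claim that
$\sD^\co(\bA)=\sD^\bco(\bA)$ without a dimension hypothesis.

\Section{Preliminaries on Exact Categories with Directed Colimits}

 We use~\cite{Bueh} for exact categories and~\cite{AR} for accessible
categories.
 Throughout this section, $\sA$ is a finitely accessible additive
category and $\sA_\fp$ is its full subcategory of finitely presentable
objects.
 Both are idempotent-complete.
 Hence, in any exact structure on either of them, a morphism~$g$ is
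an admissible epimorphism whenever some composition $gf$ is, and
dually for monomorphisms~\cite[Proposition~7.6]{Bueh}.
 For a class $\sT\subset\sA_\fp$, we denote by $\varinjlim\sT$ the class
of directed colimits of objects of~$\sT$.

\begin{prop}[{\cite[Propositions~1.1(a) and~A.1]{Plce}}]
\label{accessible-prop}
\textup{(a)} Every morphism in\/ $\sA$ is a directed colimit of
morphisms in\/~$\sA_\fp$. \par
\textup{(b)} An object $X$ belongs to\/ $\varinjlim\sT$ if and only if
every morphism $S\rarrow X$ with $S\in\sA_\fp$ factors through an object
of\/~$\sT$.
 In particular, $\varinjlim\sT$ is closed under directed colimits and
direct summands.
\end{prop}

 An exact structure on $\sA$ \emph{has exact directed colimits} if
directed colimits of admissible short exact sequences are admissible.
 It is \emph{locally coherent} if its admissible sequences are exactly
the directed colimits of admissible sequences with terms in~$\sA_\fp$.

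\begin{prop}[{\cite[Theorem~2.7, Lemmas~1.2 and~1.5,
Propositions~1.4 and~1.6]{Plce}}] \label{locally-coherent-prop}
 Passing to directed colimits of admissible sequences defines
a bijection between exact structures on\/ $\sA_\fp$ and locally coherent
exact structures on\/~$\sA$.
 In a locally coherent exact structure: \par
\textup{(a)} directed colimits are exact, and\/ $\sA_\fp$ is closed
under extensions and kernels of admissible epimorphisms; \par
\textup{(b)} a morphism $Y\rarrow Z$ is an admissible epimorphism if
and only if, for every morphism $S\rarrow Z$ with $S\in\sA_\fp$, there
is an admissible epimorphism $T\rarrow S$ in\/ $\sA_\fp$ such that
the composition $T\rarrow Z$ lifts to~$Y$.
\end{prop}

\begin{lem} \label{finite-model-lemma}
 Let\/ $0\to X\to Y\to T\to0$ be an admissible sequence in a locally
coherent exact category\/~$\sA$, and let $S\rarrow Y$ be a morphism,
with $S$, $T\in\sA_\fp$.
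 Then the sequence is the pushout, along a morphism $U\rarrow X$, of
an admissible sequence\/ $0\to U\to V\to T\to0$ in\/ $\sA_\fp$ such that
$S\rarrow Y$ factors through $V\rarrow Y$.
\end{lem}

\begin{proof}
 Proposition~\ref{locally-coherent-prop}(b), applied to $\id_T$, gives
an admissible epimorphism $V_0\rarrow T$ in $\sA_\fp$ lifting to~$Y$.
 Put $V=V_0\oplus S$.
 Then $V\rarrow Y\rarrow T$ is an admissible epimorphism, and its kernel
$U$ is finitely presentable.
 A morphism of admissible sequences which is the identity on
the cokernels is a pushout~\cite[Proposition~2.12]{Bueh}.
\end{proof}

 An object is \emph{filtered by} a class $\sS$ if it is the colimit of
a smooth well-ordered chain of admissible monomorphisms that starts
at~$0$ and has successive cokernels in~$\sS$.
 The class of such objects is denoted by $\Fil(\sS)$.
 We write $\sS^\perp$ and ${}^\perp\sS$ for the $\Ext^1$-orthogonal
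classes.
 The \emph{Eklof lemma} says that ${}^\perp\sS$ is closed under
filtrations~\cite[Lemma~7.3]{Plce}.

\begin{prop}[{\cite[Theorem~5.3]{Plce}, \cite[Section~5]{Sto-ICRA}}]
\label{small-object-prop}
 Let\/ $\sA$ carry an exact structure with exact directed colimits. \par
\textup{(a)} There is a set\/ $\sU\subset\sA$, containing a generator,
such that\/ $\sA=\Fil(\sU)$. \par
\textup{(b)} For every set\/ $\sS\subset\sA$ and every object $X$, there
is an admissible sequence\/ $0\to X\to J\to F\to0$ with $J\in\sS^\perp$
and $F\in\Fil(\sS)$.
 If\/ $\sS$ contains a generator, then\/ ${}^\perp(\sS^\perp)$ consists of
the direct summands of objects of\/ $\Fil(\sS)$.
\end{prop}

 In particular, such an exact category has enough injective objects.
 The direct summands of objects of $\Fil(\sA_\fp)$ are called
\emph{fp-projective}.

\begin{thm}[{\cite[Theorem~7.1]{Plce}}] \label{periodicity-theorem}
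 Let\/ $0\to M\to P\to M\to0$ be an admissible sequence in a locally
coherent exact category.
 If $P$ is fp-projective, then so is~$M$.
\end{thm}

 The next lemma is known for abelian categories; see~\cite{Gil}
and~\cite{Sto,PS5}.

\begin{lem} \label{directed-colimit-lemma}
 Let\/ $\sA$ carry an exact structure with exact directed colimits.
 Any class\/ $\sX\subset\sA$ closed under filtrations and cokernels of
admissible monomorphisms is closed under directed colimits.
\end{lem}

\begin{proof}
 An infinite directed poset is the union of a smooth chain of directed
subposets of smaller cardinality~\cite[Lemma~1.6]{AR}.
 By induction on the cardinality, it suffices to treat a smooth chain
$(X_\beta)_{\beta\le\lambda}$, where $\lambda$~is a limit ordinal and
$X_\beta\in\sX$ for $\beta<\lambda$.

 For $0<\beta\le\lambda$, put $P_\beta=\coprod_{\alpha<\beta}
X_{\alpha+1}$.
 The natural morphism $P_\beta\rarrow X_\beta$ is a split epimorphism
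for a successor~$\beta$, and a directed colimit of split epimorphisms for
a limit~$\beta$.
 So it is always an admissible epimorphism, and its kernels $K_\beta$
form a smooth chain with $K_1=0$.
 The projection $P_{\beta+1}\rarrow P_\beta$ identifies $K_{\beta+1}$
with~$P_\beta$, and the morphism $K_\beta\rarrow K_{\beta+1}$ with
the inclusion $K_\beta\rarrow P_\beta$, whose cokernel is~$X_\beta$.
 Thus $K_\lambda$ and $P_\lambda$ are both filtered by~$\sX$, and
$X_\lambda=P_\lambda/K_\lambda\in\sX$.
\end{proof}

\Section{Locally Coherent Exact DG-Categories}

 All our DG-categories $\bA$ have finite direct sums, shifts, and cones.
 We denote by $\sZ^0(\bA)$ the additive category of closed morphisms of
degree zero, and assume that it is idempotent-complete.
 The homotopy category $\sH^0(\bA)$ is triangulated.
 Unless stated otherwise, morphisms, colimits, and $\Ext$ groups are
taken in $\sZ^0(\bA)$.

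 A short sequence in $\sZ^0(\bA)$ is \emph{graded split} if it is split
exact in the category of all, not necessarily closed, morphisms of
degree zero.
 Up to isomorphism, these are the sequences
$0\to Y\to\cone(f)\to X[1]\to0$ for closed morphisms $f\colon X\to Y$.
 Put $C(X)=\cone(\id_X)$ and $\Xi(X)=C(X)[-1]$.
 A closed morphism $X\rarrow Y$ is homotopic to zero if and only if it
factors through $X\rarrow C(X)$.
 There are natural isomorphisms
\begin{equation} \label{adjunction}
 \Hom_{\sZ^0(\bA)}(\Xi(X),Y)\simeq\Hom^0_\bA(X,Y)\simeq
 \Hom_{\sZ^0(\bA)}(X,C(Y)).
\end{equation}
 Applying shifts, we see that each of the functors $\Xi$ and $C$ is both
left and right adjoint to the other.
 In particular, they preserve all existing limits and colimits.

 By an \emph{exact DG-structure} on $\bA$ we mean an exact structure on
$\sZ^0(\bA)$ which is invariant under the shifts and contains the graded
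split sequences.
 The following lemma shows that these are the DG-compatible exact
structures of~\cite[Section~4]{Pedg}.
 So $\bA$ becomes an \emph{exact DG-category} in the sense of that paper.

\begin{lem} \label{reflection-lemma}
 In an exact DG-category, the functors $C$ and\/ $\Xi$ preserve and
reflect admissible short exact sequences.
\end{lem}

\begin{proof}
 The functor $C$ is a natural admissible extension of the shift functor
by the identity functor.
 So it is faithful, and it is exact by
the $3\times3$-lemma~\cite[Corollary~3.6]{Bueh}.
 Suppose that $C$ takes $X\overset f\rarrow Y\overset g\rarrow Z$ to
an admissible sequence.
 Then $gf=0$.
 The admissible epimorphism $\Xi(Y)\rarrow\Xi(Z)\rarrow Z$ factors
through~$g$, so $g$~is an admissible epimorphism.
 The morphism $u\colon X\rarrow\ker g$ is taken by $C$ to an isomorphism.
 As a nonclosed morphism, $C(u)$ is the direct sum of $u$ and~$u[1]$.
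 Hence $u$~is invertible, and its inverse is automatically closed.
\end{proof}

 We call $\bA$ \emph{finitely accessible} if $\sZ^0(\bA)$ is, and denote
by $\bA_\fp$ the full DG-subcategory on the finitely presentable objects
of $\sZ^0(\bA)$.
 By~\eqref{adjunction}, coproducts in $\sZ^0(\bA)$ are also coproducts
in $\sH^0(\bA)$.
 Again by~\eqref{adjunction}, an object $S$ is finitely presentable if
and only if the functor $\Hom^\bullet_\bA(S,{-})$, with values in
complexes of abelian groups, preserves directed colimits.
 Consequently, $\bA_\fp$ is closed under shifts and cones.
 Cones commute with directed colimits, since $\cone(f\colon X\to Y)$ is
the pushout of $X\rarrow C(X)$ along~$f$.

 An exact DG-category $\bA$ is said to be \emph{locally coherent} if
$\sZ^0(\bA)$ is a locally coherent exact category.

\begin{prop} \label{bijection-prop}
\textup{(a)} For a finitely accessible DG-category\/ $\bA$, locally
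coherent exact DG-structures on\/ $\bA$ correspond bijectively to exact
DG-structures on\/~$\bA_\fp$. \par
\textup{(b)} Every small exact DG-category\/ $\bE$ is the exact
DG-category of finitely presentable objects of a locally coherent exact
DG-category\/ $\Ind\bE$.
\end{prop}

\begin{proof}
 Part~(a): the bijection of Proposition~\ref{locally-coherent-prop}
respects invariance under the shifts.
 By Proposition~\ref{accessible-prop}(a), every graded split sequence
in $\bA$ is a directed colimit of graded split sequences in~$\bA_\fp$.
 So the bijection respects the other condition as well.

 Part~(b): the objects of $\Ind\bE$ are the directed diagrams in
$\sZ^0(\bE)$, and
$$
 \Hom^\bullet\bigl((S_i),(T_j)\bigr)=
 \varprojlim\nolimits_i\varinjlim\nolimits_j\Hom^\bullet_\bE(S_i,T_j).
$$
 Taking cocycles commutes with limits and directed colimits, so
$\sZ^0(\Ind\bE)$ is the category of ind-objects of $\sZ^0(\bE)$.
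 Shifts and finite direct sums are computed levelwise.
 So are cones, since every closed morphism is a directed colimit of
closed morphisms in~$\bE$.
 Now apply part~(a).
\end{proof}

\Section{Becker-Coacyclic Objects}

 In this section, $\bA$ is a finitely accessible exact DG-category with
exact directed colimits.
 It need not be locally coherent.

 An object $J$ is \emph{graded-injective} if $C(J)$ is injective in
$\sZ^0(\bA)$.
 By~\eqref{adjunction}, this means that $\Hom^\bullet_\bA({-},J)$ takes
admissible sequences to short exact sequences of complexes.
 Let $\bA_\inj$ be the full DG-subcategory of graded-injective objects.
 For $J\in\bA_\inj$, let $\sW_J$ be the class of objects $X$ such that
the complex $\Hom^\bullet_\bA(X,J)$ is acyclic.
 The objects of the class
$$
 \Ac^\bco(\bA)=\bigcap\nolimits_{J\in\bA_\inj}\sW_J
$$
are called \emph{Becker-coacyclic}.
 The \emph{Becker coderived category} is the Verdier quotient
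$\sD^\bco(\bA)=\sH^0(\bA)/\Ac^\bco(\bA)$.

 The \emph{totalization} of a short exact sequence is its iterated cone.
 Suppose that a triangulated subcategory of $\sH^0(\bA)$ contains
the totalization of a sequence and two of its terms.
 Then it contains the third term.

\begin{lem} \label{orthogonal-lemma}
 For $J\in\bA_\inj$, one has\/ $\Ext^1(X,J)\simeq
H^1\Hom^\bullet_\bA(X,J)$.
 The class\/ $\sW_J$ is a thick subcategory of\/ $\sH^0(\bA)$ containing
the totalizations of all admissible sequences.
 It is closed under filtrations and directed colimits.
\end{lem}

\begin{proof}
 In an admissible sequence $0\to J\to Y\to X\to0$, the identity of $J$
extends to a nonclosed morphism $Y\rarrow J$ of degree zero.
 So the sequence is graded split.
 Graded split extensions are admissible and are classified by
$H^1\Hom^\bullet_\bA(X,J)$, which proves the formula.
 The second assertion follows from the exactness of
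$\Hom^\bullet_\bA({-},J)$.
 By the formula, $\sW_J={}^\perp\{J[n]\mid n\in\mathbb Z\}$.
 The Eklof lemma and Lemma~\ref{directed-colimit-lemma} finish the proof.
\end{proof}

\begin{prop} \label{becker-prop}
\textup{(a)} The Becker-coacyclic objects are exactly the direct summands
of objects filtered by contractible objects. \par
\textup{(b)} The functor\/ $\sH^0(\bA_\inj)\rarrow\sD^\bco(\bA)$ is
a triangulated equivalence.
\end{prop}

\begin{proof}
 Let $\sU$ be a set as in Proposition~\ref{small-object-prop}(a), and
put $\sS=\Xi(\sU)$.
 The set $\sS$ contains a generator, because $\Xi(G)\rarrow G$ is
an admissible epimorphism for every~$G$.
 Since $\Xi$ and $C$ are exact and adjoint, we have
$\Ext^1(\Xi(U),J)\simeq\Ext^1(U,C(J))$.
 By the Eklof lemma, it follows that $\sS^\perp=\bA_\inj$.
 This class is closed under the shifts, so Lemma~\ref{orthogonal-lemma}
gives ${}^\perp(\sS^\perp)=\Ac^\bco(\bA)$.
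 Proposition~\ref{small-object-prop}(b) now shows that every
Becker-coacyclic object has the form stated in~(a).
 The converse holds by Lemma~\ref{orthogonal-lemma}.

 Furthermore, every object $X$ admits an admissible sequence
$0\to X\to J\to F\to0$ with $J\in\bA_\inj$ and $F\in\Ac^\bco(\bA)$.
 The morphism $X\rarrow J$ is an isomorphism in $\sD^\bco(\bA)$.
 Since $\bA_\inj$ is right orthogonal to $\Ac^\bco(\bA)$ in $\sH^0(\bA)$,
this proves~(b).
\end{proof}

\Section{Compact Generators} \label{generators-secn}

 In this section and the next one, $\bA$ is a locally coherent exact
DG-category and $\bE=\bA_\fp$.
 An object of $\bE$ is \emph{absolutely acyclic} if it belongs to
the thick subcategory $\Ac^\abs(\bE)\subset\sH^0(\bE)$ generated by
the totalizations of admissible sequences in~$\bE$.
 The \emph{absolute derived category} is
$\sD^\abs(\bE)=\sH^0(\bE)/\Ac^\abs(\bE)$.
 Put $\sT=\Ac^\abs(\bE)$.
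 By Proposition~\ref{locally-coherent-prop}(a), the class $\sT$ is closed
under extensions in $\sZ^0(\bA)$.

\begin{thm} \label{coacyclic-theorem}
 One has\/ $\Ac^\bco(\bA)=\varinjlim\Ac^\abs(\bE)$.
 Equivalently, an object $X$ is Becker-coacyclic if and only if every
closed morphism $S\rarrow X$ with $S\in\bE$ factors through
an absolutely acyclic object of\/~$\bE$.
\end{thm}

\begin{proof}
 The two assertions are equivalent by
Proposition~\ref{accessible-prop}(b).
 The inclusion $\varinjlim\sT\subset\Ac^\bco(\bA)$ follows from
Lemma~\ref{orthogonal-lemma}.

 For the converse, note that $\varinjlim\sT$ is closed under directed
colimits and direct summands.
 If $X=\varinjlim_i S_i$ with $S_i\in\bE$, then
$C(X)=\varinjlim_i C(S_i)\in\varinjlim\sT$.
 A contractible object $X$ is a direct summand of $C(X)$, so all
contractible objects belong to $\varinjlim\sT$.
 By Proposition~\ref{becker-prop}(a), it remains to prove that
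$\varinjlim\sT$ is closed under extensions.

 Let $0\to X\to Y\to Z\to0$ be admissible with $X$,
$Z\in\varinjlim\sT$, and let $S\rarrow Y$ be a morphism with $S\in\bE$.
 The composition $S\rarrow Z$ factors through some $T\in\sT$.
 Then $S\rarrow Y$ factors through the pullback $Y\times_ZT$, so we may
assume that $Z=T$.
 Choose a sequence $0\to U\to V\to T\to0$ as in
Lemma~\ref{finite-model-lemma}.
 The morphism $U\rarrow X$ factors through some $T'\in\sT$.
 Hence $V\rarrow Y$ factors through the pushout $V\sqcup_UT'$.
 This pushout is an extension of $T$ by~$T'$, so it belongs to~$\sT$.
 As $S\rarrow Y$ factors through~$V$, we are done.
\end{proof}

\begin{prop} \label{fractions-prop}
 Let\/ $\sX\subset\sH^0(\bA)$ be a thick subcategory closed under
coproducts, with\/ $\sT\subset\sX\subset\Ac^\bco(\bA)$.
 Then, for all $S\in\bE$ and $X\in\bA$,
\begin{equation} \label{fractions-formula}
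 \Hom_{\sH^0(\bA)/\sX}(S,X)\simeq
 \varinjlim\nolimits_{S'\to S}\Hom_{\sH^0(\bA)}(S',X),
\end{equation}
where $S'\rarrow S$ ranges over the morphisms in\/ $\sH^0(\bE)$ with
a cone in\/~$\sT$.
 The functor\/ $\sD^\abs(\bE)\rarrow\sH^0(\bA)/\sX$ is fully faithful,
and its image consists of compact objects.
\end{prop}

\begin{proof}
 The left-hand side is the filtered colimit of the groups
$\Hom_{\sH^0(\bA)}(Y,X)$ over all morphisms $Y\rarrow S$ with a cone
$Z\in\sX$.
 Given such a morphism, Theorem~\ref{coacyclic-theorem} shows that
$S\rarrow Z$ factors through some $T\in\sT$.
 Choose a distinguished triangle $S'\to S\to T\to S'[1]$ in $\sH^0(\bE)$.
 The composition $S'\rarrow Z$ vanishes in $\sH^0(\bA)$, so
$S'\rarrow S$ factors through~$Y$.
 Thus the morphisms $S'\rarrow S$ are cofinal, which
proves~\eqref{fractions-formula}.

 For $X\in\bE$, the right-hand side is $\Hom_{\sD^\abs(\bE)}(S,X)$.
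 The quotient category has coproducts, and the quotient functor preserves
them~\cite[Corollary~3.2.11]{Neem}.
 Finally, the right-hand side of~\eqref{fractions-formula} commutes with
coproducts in~$X$, since the objects $S'$ are finitely presentable.
\end{proof}

\begin{thm} \label{main-theorem}
 For any locally coherent exact DG-category\/ $\bA$, the triangulated
category\/ $\sD^\bco(\bA)\simeq\sH^0(\bA_\inj)$ is compactly generated.
 The functor
$$
 \sD^\abs(\bA_\fp)\rarrow\sD^\bco(\bA)
$$
is fully faithful, and the compact objects are exactly the direct
summands of the objects in its image.
\end{thm}

\begin{proof}
 Proposition~\ref{fractions-prop} gives full faithfulness and
compactness.
 Suppose that an object $J$ receives no nonzero morphisms from $\bE$ in
$\sD^\bco(\bA)$.
 By Proposition~\ref{becker-prop}(b), we may assume that $J$ is
graded-injective.
 Then $\Hom_{\sH^0(\bA)}(S,J)=0$ for all $S\in\bE$.
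 So every closed morphism $S\rarrow J$ factors through $C(S)\in\sT$.
 By Theorem~\ref{coacyclic-theorem}, the object $J$ is Becker-coacyclic,
that is, zero in $\sD^\bco(\bA)$.
 Thus $\bE$ generates.
 The compact objects of a compactly generated category form the thick
subcategory generated by any set of compact
generators~\cite[Section~4.4]{Neem}.
\end{proof}

\Section{Periodicity and Positselski's Coderived Category}

 Let $\Ac^\co(\bA)\subset\sH^0(\bA)$ be the smallest thick subcategory
that is closed under coproducts and contains the totalizations of all
admissible sequences.
 Positselski's coderived category is
$\sD^\co(\bA)=\sH^0(\bA)/\Ac^\co(\bA)$.
 By Lemma~\ref{orthogonal-lemma}, we have
$\sT\subset\Ac^\co(\bA)\subset\Ac^\bco(\bA)$.

 An object $P\in\bA$ is \emph{graded-fp-projective} if $\Xi(P)$ is
fp-projective in $\sZ^0(\bA)$.

\begin{lem} \label{dg-periodicity-lemma}
 An object of\/ $\bA$ is graded-fp-projective if and only if it is
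fp-projective.
\end{lem}

\begin{proof}
 The functor $\Xi$ is exact and preserves colimits and finite
presentability, so it preserves fp-projectivity.
 Conversely, suppose that $\Xi(P)$ is fp-projective, and put
$M=\coprod_{n\in\mathbb Z}P[n]$.
 Then $\Xi(M)$ is fp-projective and $M[-1]\simeq M$.
 Theorem~\ref{periodicity-theorem} applies to the admissible sequence
$0\to M[-1]\to\Xi(M)\to M\to0$.
 Hence $M$ and its direct summand $P$ are fp-projective.
\end{proof}

 Denote by $\sL\subset\sD^\co(\bA)$ the smallest thick subcategory that
contains $\bE$ and is closed under coproducts.

\begin{lem} \label{approximation-lemma}
 Every object $X\in\bA$ admits an admissible sequence\/
$0\to Y\to P\to X\to0$ in which $Y\in\bE^\perp$ is Becker-coacyclic,
while $P$ is fp-projective and belongs to\/~$\sL$.
\end{lem}

\begin{proof}
 Let $P_0$ be the coproduct of the sources of all morphisms $S\rarrow X$,
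with $S$ ranging over representatives of the objects of~$\bE$.
 By Proposition~\ref{locally-coherent-prop}(b), the morphism
$P_0\rarrow X$ is an admissible epimorphism.
 Let $Y_0$ be its kernel.

 Suppose that $Y_n$ has been constructed.
 The groups $\Ext^1(S,Y_n)$, \,$S\in\bE$, are sets by
Lemma~\ref{finite-model-lemma}.
 Take the coproduct of sequences representing all their elements, and
push it out along the codiagonal of~$Y_n$.
 This gives an admissible monomorphism $Y_n\rarrow Y_{n+1}$ that kills
all these groups, and whose cokernel is a coproduct of objects of~$\bE$.
 Put $Y=\varinjlim_nY_n$.
 By Lemma~\ref{finite-model-lemma}, every class in $\Ext^1(S,Y)$ comes
from some~$Y_n$.
 Hence $Y\in\bE^\perp$.
 In particular, every morphism $S\rarrow Y$ extends to $C(S)$, so $Y$ is
Becker-coacyclic by Theorem~\ref{coacyclic-theorem}.

 Put $P_n=P_0\sqcup_{Y_0}Y_n$ and $P=\varinjlim_nP_n$.
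 The sequence $0\to Y\to P\to X\to0$ is admissible.
 Since $P_{n+1}/P_n\simeq Y_{n+1}/Y_n$, the object $P$ is filtered
by~$\bE$, and $P_n\in\sL$ for all~$n$.
 The telescope sequence $0\to\coprod_nP_n\to\coprod_nP_n\to P\to0$ is
a directed colimit of split sequences, hence admissible.
 Thus $P\in\sL$.
\end{proof}

\begin{thm} \label{positselski-theorem}
 Let\/ $\bA$ be a locally coherent exact DG-category. \par
\textup{(a)} The functor\/ $\sD^\abs(\bA_\fp)\rarrow\sD^\co(\bA)$ is fully
faithful, and its image consists of compact objects. \par
\textup{(b)} The subcategory\/ $\sL$ consists of the objects isomorphic
in\/ $\sD^\co(\bA)$ to graded-fp-projective ones.
 The quotient functor restricts to an equivalence\/
$\sL\simeq\sD^\bco(\bA)$. \par
\textup{(c)} If every object of\/ $\bA$ has a finite resolution by
graded-fp-projective objects, then\/ $\sD^\co(\bA)=\sD^\bco(\bA)$.
 In this case, $\sD^\co(\bA)$ is compactly generated by\/~$\bA_\fp$.
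\end{thm}

\begin{proof}
 Part~(a) is a case of Proposition~\ref{fractions-prop}.
 By~\eqref{fractions-formula}, the map
$$
 \Hom_{\sD^\co(\bA)}(S,X)\rarrow\Hom_{\sD^\bco(\bA)}(S,X)
$$
is bijective for $S\in\bE$ and all~$X$.
 The quotient functor preserves coproducts, so the map is bijective for
all $S\in\sL$.
 Thus $\sL\rarrow\sD^\bco(\bA)$ is fully faithful.
 It is essentially surjective because the morphism $P\rarrow X$ of
Lemma~\ref{approximation-lemma} is invertible in $\sD^\bco(\bA)$.

 If $X\in\sL$, it follows that $P\rarrow X$ is already invertible in
$\sD^\co(\bA)$.
 Conversely, let $X$ be graded-fp-projective.
 Then $\Ext^1(X,Y)=0$ by Lemma~\ref{dg-periodicity-lemma} and the Eklof
lemma, so $X$ is a direct summand of $P\in\sL$.
 This proves~(b).
 Under the assumption of~(c), every object belongs to~$\sL$, so (c)
follows from~(b).
\end{proof}

\Section{Compactness Characterizes Local Coherence}

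 For an exact category $\sA$, let $\Com(\sA)$ be the DG-category of
complexes in~$\sA$, with the termwise exact structure.
 Its graded-injective objects are the complexes of injective objects.
 We write $\sD^\bco(\sA)$ for its Becker coderived category.

 Suppose that $\sA$ is locally finitely presentable, i.~e., finitely
accessible and cocomplete; then $\sA$ also has products.
 The bounded complexes in $\sA_\fp$ are finitely presentable, form
a strong generator, and are closed under finite colimits.
 So $\Com(\sA)$ is finitely accessible, and these are all its finitely
presentable objects.

\begin{thm} \label{characterization-theorem}
 Let\/ $\sA$ be a locally finitely presentable additive category endowed
with an exact structure with exact directed colimits.
 The following conditions are equivalent:
\begin{enumerate}
\item the exact category\/ $\sA$ is locally coherent;
\item the exact DG-category\/ $\Com(\sA)$ is locally coherent;
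\item all objects of\/ $\sA_\fp$ are compact in\/ $\sD^\bco(\sA)$.
\end{enumerate}
 When they hold, $\sD^\bco(\sA)$ is compactly generated, and its
subcategory of compact objects is equivalent to\/
$\sD^{\mathsf b}(\sA_\fp)$.
\end{thm}

\begin{proof}
 (1)~$\Longrightarrow$~(2)
 The termwise admissible sequences of finitely presentable complexes
generate a locally coherent exact structure, which is contained in
the termwise one.
 It suffices to show that every termwise admissible epimorphism
$Y\rarrow Z$ is admissible in it.
 Let $S\rarrow Z$ be a morphism from a bounded complex in~$\sA_\fp$.
 Choose admissible epimorphisms $T^n\rarrow S^n$ in $\sA_\fp$ such that
$T^n\rarrow Z^n$ lifts to~$Y^n$, with $T^n=0$ when $S^n=0$.
 Let $T$ be the direct sum of the complexes
$T^n\overset\id\rarrow T^n$ placed in degrees $n$ and~$n+1$.
 Then $T\rarrow S$ is a termwise admissible epimorphism, and
$T\rarrow Z$ lifts to~$Y$.
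 Proposition~\ref{locally-coherent-prop}(b) applies.

 (2)~$\Longrightarrow$~(3) holds by Theorem~\ref{main-theorem}.
 The last assertion follows as well: the absolute derived category of
bounded complexes is the bounded derived category, and the latter is
idempotent-complete~\cite[Theorem~2.8]{BS}.

 (3)~$\Longrightarrow$~(1)
 A bounded below acyclic complex is the directed colimit of its bounded
acyclic canonical truncations, so it is Becker-coacyclic.
 Using injective coresolutions, we conclude that
$\Hom_{\sD^\bco(\sA)}(S,X[n])\simeq\Ext^n_\sA(S,X)$ for $S$, $X\in\sA$
and $n\ge0$.
 Fix $S\in\sA_\fp$.

 First we show that $\Ext^1(S,L)=0$ for every directed colimit
$L=\varinjlim_iI_i$ of injective objects.
 Consider the bar complex $Q$ with the terms
$Q^{-n}=\coprod_{i_0\le\dots\le i_n}I_{i_0}$.
 The cone of the augmentation $Q\rarrow L$ is the directed colimit of
the similar cones for the subposets $\{j\mid j\le i\}$.
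 These have greatest elements, so their cones are contractible.
 Hence $Q\simeq L$ in $\sD^\bco(\sA)$ by Lemma~\ref{orthogonal-lemma}.
 The complex $Q$ is the homotopy colimit of its finite silly truncations.
 These are built from coproducts of objects $I_i[n]$ with $n\ge0$.
 By compactness of~$S$, we get $\Hom_{\sD^\bco(\sA)}(S,Q[1])=0$.

 Next we show that every admissible sequence $0\to K\to Y\to S\to0$ is
a pushout of an admissible sequence $0\to U\to V\to S\to0$ with
$U\in\sA_\fp$.
 Write $K=\varinjlim_iK_i$ with $K_i\in\sA_\fp$, and choose admissible
monomorphisms $K_j\rarrow E_j$ into injective objects.
 The objects $I_i=\prod_{j\ge i}E_j$, with the projections as transition
maps, form a directed diagram of injectives.
 There are compatible admissible monomorphisms $K_i\rarrow I_i$.
 As $\Ext^1(S,\varinjlim_iI_i)=0$, our sequence is the pullback of
$$
 0\rarrow K\rarrow\varinjlim\nolimits_iI_i\rarrow
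 \varinjlim\nolimits_i(I_i/K_i)\rarrow0
$$
along a morphism from~$S$.
 This morphism factors through some $I_i/K_i$, and we can take $U=K_i$.

 The object $V$ is finitely presentable.
 Indeed, for any directed diagram $(X_j)$, the map
$\varinjlim_j\Ext^1(S,X_j)\rarrow\Ext^1(S,\varinjlim_jX_j)$ is injective,
because a section of a directed colimit of extensions of $S$ factors
through one of them.
 Now apply the five lemma to the exact sequence
$$
 0\rarrow\Hom(S,{-})\rarrow\Hom(V,{-})\rarrow\Hom(U,{-})\rarrow
 \Ext^1(S,{-}).
$$

 The same argument shows that $\sA_\fp$ is closed under extensions.
 So it inherits an exact structure, which generates a locally coherent
exact structure contained in the given one.
 Pull back any admissible epimorphism to a finitely presentable object
$S$ and apply the preceding two paragraphs.
 Proposition~\ref{locally-coherent-prop}(b) then shows that the two
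structures coincide.
\end{proof}

\begin{ex} \label{flat-counterexample}
 Without cocompleteness, (1) does not imply~(2), and the finitely
presentable objects need not generate.
 Let $R=k[\epsilon]/(\epsilon^2)$ for a field~$k$, and let $\sA$ be
the exact category of flat $R$-modules.
 It is locally coherent~\cite[Example~4.5]{Plce}.
 All its objects are free and all admissible sequences split, so
$\sD^\bco(\sA)$ is the homotopy category of complexes of free modules.
 The complex
$\dotsb\to R\overset\epsilon\rarrow R\overset\epsilon\rarrow R\to\dotsb$
is not contractible.
 Being acyclic, it is right orthogonal to all bounded complexes
in~$\sA_\fp$.
 This is why our definition imposes local coherence on $\sZ^0(\bA)$, and
not just on the underlying graded objects.
\end{ex}

\Section{Example: Maximal Locally Coherent Exact DG-Structure}

 Let $B=(B^*,d,h)$ be an arbitrary CDG-ring, and let $\bModr B$ be
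the DG-category of right CDG-modules over it.
 We recall some standard facts from~\cite[Section~3]{Pedg}
and~\cite{PS5}.
 The category $\sZ^0(\bModr B)$ is the category of graded modules over
a graded ring containing~$B^*$, so it is abelian and locally finitely
presentable.
 The forgetful functor $X\longmapsto X^*$ to graded $B^*$-modules has
an exact left adjoint $G^+$ and a right adjoint $G^-\simeq G^+[1]$.
 The CDG-modules $G^+(M)$ are contractible, and the graded module
$G^+(M)^*$ is an extension of $M[-1]$ by~$M$.
 By~\eqref{adjunction}, we have $\Xi(X)\simeq G^+(X^*)$.

 The forgetful functor and $G^+$ preserve finite presentability, since
their right adjoints preserve directed colimits.
 Conversely, if $X^*$ is finitely presentable, then
$\Hom^\bullet(X,{-})$ preserves directed colimits.
 So the DG-subcategory $\bmodr B=(\bModr B)_\fp$ consists of
the CDG-modules with finitely presentable underlying graded modules.

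 All short exact sequences with terms in $\bmodr B$ form the maximal
exact DG-structure on it~\cite[Lemma~3.1]{Plce}.
 The graded split sequences form the minimal one.
 By Proposition~\ref{bijection-prop}, they induce the \emph{maximal} and
the \emph{minimal} locally coherent exact DG-structures on $\bModr B$.
 We denote their Becker coderived categories by $\sD^\bco_{\max}(B)$
and $\sD^\bco_{\min}(B)$.
 The \emph{conventional} coderived category $\sD^\bco(B)$ is that of
the abelian exact structure.

\begin{lem} \label{graded-test-lemma}
 A short sequence of CDG-modules is admissible in the maximal locally
coherent exact DG-structure if and only if its underlying graded sequence
is a directed colimit of short exact sequences of finitely presentable
graded modules.
 It is admissible in the minimal one if and only if its underlying graded
sequence is pure exact.
\end{lem}

\begin{proof}
 Pure exact sequences are the directed colimits of split sequences of
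finitely presentable modules.
 So both conditions are clearly necessary.
 If the underlying graded sequence $\sigma^*$ of a sequence~$\sigma$
satisfies one of them, then $\Xi(\sigma)\simeq G^+(\sigma^*)$ is
admissible in the respective structure.
 It remains to apply Lemma~\ref{reflection-lemma}.
\end{proof}

\begin{thm} \label{cdg-theorem}
 Let $B$ be any CDG-ring. \par
\textup{(a)} The category\/ $\sD^\bco_{\max}(B)$ is compactly generated.
 Its compact objects form the idempotent completion of the absolute
derived category\/ $\sD^\abs(\bmodr B)$ of the maximal exact
DG-structure. \par
\textup{(b)} The conventional coderived category\/ $\sD^\bco(B)$ is
the Verdier quotient of\/ $\sD^\bco_{\max}(B)$ by the localizing
subcategory generated by the totalizations of the short exact sequences
$$
 0\rarrow K\rarrow L\rarrow M\rarrow0
$$
with $L$, $M\in\bmodr B$ and $K$ not finitely presentable.
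\end{thm}

\begin{proof}
 Part~(a) is a case of Theorem~\ref{main-theorem}.

 Let $\sW$ be the class of Becker-coacyclic objects of the abelian exact
structure.
 It contains those of the maximal locally coherent one, so $\sD^\bco(B)$
is the quotient of $\sD^\bco_{\max}(B)$ by~$\sW$.
 Let $\sX\subset\sW$ be the localizing subcategory described in~(b).
 It is generated by a set of objects in a compactly generated category,
so it is the left orthogonal of its right
orthogonal~\cite[Sections~5 and~7]{Kra2}.
 An object of the right orthogonal is represented by a CDG-module $J$
that is graded-injective in the maximal locally coherent structure.
 We have to prove that $\sW\subset\sW_J$.

 The class $\sW_J$ contains the totalizations of all short exact
sequences with $L$, $M\in\bmodr B$.
 For finitely presentable $K$ this holds by
Lemma~\ref{orthogonal-lemma}, and for other $K$ by the choice of~$J$.
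 Every short exact sequence $0\to X\to Y\to Z\to0$ is a directed colimit
of such sequences.
 To see this, write $X\rarrow Y$ as a directed colimit of morphisms in
$\bmodr B$, and pass to their images and cokernels.
 Since $\sW_J$ is closed under directed colimits, it contains
the totalizations of all short exact sequences of CDG-modules.
 Hence it is closed under extensions, and therefore under filtrations,
in the abelian exact structure.
 Proposition~\ref{becker-prop}(a), applied to that structure, gives
$\sW\subset\sW_J$.
\end{proof}

 If $B^*$ is graded right coherent, there are no sequences as in~(b), and
we recover~\cite[Corollary~8.20]{PS5}.
 For an ordinary ring $R$, let $\modr R$ be the exact category of
finitely presentable right modules, with all short exact sequences.
 The next corollary gives every ring a compactly generated analogue of
the stable derived category of~\cite{Kra}.

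\begin{cor}
 Let $R$ be any ring. \par
\textup{(a)} The category\/ $\sD^\bco_{\max}(R)$ is compactly generated,
with the compact objects\/ $\sD^{\mathsf b}(\modr R)$.
 The functor\/ $\sD^\bco_{\max}(R)\rarrow\sD^\bco(R)$ is an equivalence
if and only if $R$ is right coherent. \par
\textup{(b)} The localizing subcategory generated by $R$ in\/
$\sD^\bco_{\max}(R)$ is equivalent to the derived category\/ $\sD(R)$.
 The quotient by it is compactly generated.
 It vanishes if and only if every finitely presentable right module has
a finite resolution by finitely generated projective modules.
\end{cor}

\begin{proof}
 Part~(a) follows from Lemma~\ref{graded-test-lemma} and
Theorem~\ref{characterization-theorem}, since the abelian exact structure
is locally coherent exactly when $R$ is right
coherent~\cite[Corollary~3.4]{Plce}.

 By Theorem~\ref{coacyclic-theorem}, Becker-coacyclic complexes are
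acyclic.
 So there is a coproduct-preserving functor
$\sD^\bco_{\max}(R)\rarrow\sD(R)$.
 Every quasi-isomorphism $S'\rarrow R$ has a section up to homotopy.
 Hence~\eqref{fractions-formula} shows that this functor is bijective on
morphisms from~$R$, which proves the first assertion of~(b).
 The quotient is compactly generated by the image of
$\sD^{\mathsf b}(\modr R)$, and it vanishes exactly when $R$ generates
$\sD^{\mathsf b}(\modr R)$ as a thick
subcategory~\cite[Theorem~4.4.9]{Neem}.
 In that case, every module in $\modr R$ is a perfect complex, so it has
a resolution as stated.
 Conversely, such a resolution has finitely presentable syzygies, so it
is acyclic in the exact category $\modr R$.
\end{proof}

\Section{Example: Pure Exact Structure and Definable Classes}

 A class $\cD$ of graded right $B^*$-modules is \emph{definable} if it is
closed under products, directed colimits, and pure submodules.
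 Such a class is also closed under pure quotients, pure extensions, and
pure-injective envelopes.
 Moreover, every graded module $M$ has a \emph{$\cD$-preenvelope}, i.~e.,
a morphism to a module of $\cD$ through which all morphisms from $M$ to
modules of $\cD$ factor~\cite[Section~3.4]{Pre}.
 We say that $\cD$ is \emph{compatible with the differential} if it is
closed under the shifts of grading and the functor
$M\longmapsto G^+(M)^*$.
 This holds for every class closed under shifts and extensions.

\begin{thm} \label{definable-theorem}
 Let $B$ be any CDG-ring, and let\/ $\cD$ be a definable class of graded
right $B^*$-modules compatible with the differential.
 Let\/ $\bJ_\cD$ be the DG-category of CDG-modules whose underlying graded
modules are pure-injective and belong to\/~$\cD$.
 Then the homotopy category\/ $\sH^0(\bJ_\cD)$ is compactly generated.
\end{thm}

\begin{proof}
 We work in the minimal locally coherent exact DG-structure.
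 By Theorem~\ref{main-theorem}, the category $\sD=\sD^\bco_{\min}(B)$ is
compactly generated.
 By Lemma~\ref{graded-test-lemma}, the objects of $\bJ_\cD$ are
graded-injective, so $\sH^0(\bJ_\cD)$ is a full triangulated subcategory
of~$\sD$.
 We will show that its essential image is closed under coproducts and
that the inclusion has a left adjoint.
 The left adjoint then takes compact generators of $\sD$ to compact
generators of $\sH^0(\bJ_\cD)$.

 First we prove that every CDG-module $X$ with $X^*\in\cD$ is isomorphic
in $\sD$ to an object of~$\bJ_\cD$.
 Let $\sU$ be a set of representatives of the modules in $\cD$ of
cardinality at most $|B^*|+\aleph_0$.
 Every graded module is the union of a smooth chain of pure submodules
with successive quotients of at most that cardinality.
 Hence every module in $\cD$ is filtered by $\sU$ in the pure exact
structure.
 Proposition~\ref{small-object-prop}(b) gives an admissible sequence
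$0\to X\to J\to F\to0$ with $F\in\Fil(G^+(\sU))$ and
$J\in G^+(\sU)^\perp$.
 The object $F$ is Becker-coacyclic.
 Also $F^*\in\cD$, and therefore $J^*\in\cD$.
 By adjunction and the Eklof lemma, every pure extension of a module from
$\cD$ by $J^*$ splits.
 This applies to the pure-injective envelope of~$J^*$, whose cokernel lies
in~$\cD$.
 Thus $J\in\bJ_\cD$, as required.
 Since $\cD$ is closed under coproducts, so is the essential image of
$\sH^0(\bJ_\cD)$ in~$\sD$.

 Now let $X=X_0$ be any CDG-module.
 Given $X_n$, choose a $\cD$-preenvelope $X_n^*\rarrow M_n$.
 Put $E^n=G^-(M_n)$, and let $X_{n+1}$ be the cokernel of the adjoint
closed morphism $X_n\rarrow E^n$.
 Then $(E^n)^*\in\cD$, and the chosen preenvelope factors through
$X_n^*\rarrow(E^n)^*$, so the latter is a $\cD$-preenvelope too.
 Consequently, for every $J\in\bJ_\cD$, the sequence of complexes
$$
 \dotsb\rarrow\Hom^\bullet(E^1,J)\rarrow\Hom^\bullet(E^0,J)\rarrow
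 \Hom^\bullet(X,J)\rarrow0
$$
is exact.
 The product totalization of a bounded above exact sequence of complexes
of abelian groups is acyclic.
 So, denoting by $E$ the coproduct totalization of
$E^0\to E^1\to\dotsb$, the morphism $X\rarrow E$ induces
a quasi-isomorphism $\Hom^\bullet(E,J)\rarrow\Hom^\bullet(X,J)$ for all
$J\in\bJ_\cD$.
 As $E^*\in\cD$, the object $E$ is isomorphic in $\sD$ to an object
of~$\bJ_\cD$.
 This object is the value of the left adjoint at~$X$.
\end{proof}

\begin{exs}
 (1)~If $B^*$ is graded right coherent and $\cD$ is the class of
fp-injective graded modules, then $\sH^0(\bJ_\cD)$ is the conventional
coderived category.

 (2)~If $B^*$ is graded left coherent and $\cD$ is the class of flat
graded modules, then $\bJ_\cD$ consists of the graded-flat
graded-cotorsion CDG-modules.
 Their homotopy category is the Becker contraderived
category~\cite{PS7}.
 So Theorem~\ref{definable-theorem} recovers its compact generation,
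due to J\o rgensen~\cite{Jor} and Neeman~\cite{Neem2} for rings and
to~\cite{PS7} for CDG-rings.

 (3)~Over an arbitrary $B^*$, one can take for $\cD$ the absolutely clean
or the level graded modules in the sense of~\cite{BGH}.
 These classes are definable and closed under extensions.
 They yield compactly generated categories for every CDG-ring, which
reduce to those in (1) and~(2) in the coherent case.
\end{exs}

\end{document}
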